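# Percolation bound on the conductance of an interacting quantum gas film

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the two-terminal conductance of a disordered film of bosons or fermions, for the exact many-body dynamics and for repulsive interactions of any strength. When the chemical potential $\mu$ lies below the classical percolation level $V_c$ of the potential, the conductance is at most an explicit algebraic prefactor times $e^{-(V_c-\mu)/T_*}$. Here $T_*$ is the larger of the temperature and $\hbar\omega/\pi$, and $\omega$ measures the curvature of the barriers. In the semiclassical limit we refine the exponent to the percolation level of a one-body tunneling action, and show by example that it is optimal at every temperature. For short-range repulsion, the largest current across a fixed smooth cut can no longer be exponentially small once $\mu$ exceeds $V_c$. The onset of this exponential suppression is therefore independent of the interaction strength.

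---

Conduction in a smooth random potential is commonly described by percolation. Particles fill the valleys of the landscape, and the resistance grows exponentially once these lakes cease to connect [1,2]. It is not clear that this picture should survive in an interacting quantum fluid. Tunneling links the lakes, interactions reshape the barriers, and a condensate carries current without thermal activation.

Cold atoms have made this question accessible. Using a two-terminal setup [3], Krinner *et al.* found that superflow through a strongly interacting film breaks down at the percolation threshold of a speckle potential, and that the resistance grows exponentially beyond it [4]. They pointed out that this agreement is unexpected for strong interactions and significant tunneling. Later theory has relied on mean-field, Bogoliubov and Monte Carlo calculations [5–7]. In particular, Carleo *et al.* found that superfluidity can disappear before the dense regions stop percolating, and fitted the conductance at strong disorder to an Arrhenius law [7]. The exact results available address other questions. Bounds of Leggett type concern the static stiffness and take the density as an input [8]. Quantum bottleneck theorems give slow relaxation once a barrier in the Gibbs state has been established, and have been applied to spin systems [9]. We know of no proof relating the conductance of an interacting continuum gas to percolation.

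In this letter, we prove such a relation, with constants that do not depend on the interaction. We first bound the density of a repulsive gas by a one-body heat kernel. We then bound the conductance by the density in a strip separating the reservoirs, and choose this strip by percolation. Finally, we show that the exponent and the threshold are optimal, and treat a finite bias.

We consider $N$ identical bosons or fermions in a closed rectangle $\Omega$ with hard walls, with Hamiltonian
$$H=\sum_i h_i+\sum_{i<j}U(x_i-x_j),\qquad h=-\frac{\hbar^2\nabla^2}{2m}+V(x).$$
The interaction $U\ge0$ is even, continuous and bounded, with arbitrary height and range [10]. The potential $V\ge0$ is twice continuously differentiable and includes the trap and one realization of the disorder. We set $g=\max|\nabla V|$, and choose $\omega>0$ such that $V+m\omega^2x^2/2$ is strictly convex.

We take $k_B=1$ and $\beta=1/T$. The Gibbs state $\rho=e^{-\beta H}/Z_N$ has eigenvectors $\Psi_a$, energies $E_a$, weights $p_a$ and density $n(x)$. Its exact chemical potential is $\mu=T\ln(Z_{N-1}/Z_N)$.

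The cores of the two reservoirs are disjoint closed sets on which $V\le\mu$. We call them the terminals. The percolation level of a continuous function $f$ is
$$f_c=\inf_\gamma\max_{x\in\gamma}f(x),$$
where $\gamma$ runs over paths joining the terminals. For large speckle patterns of mean height $\bar V$, numerical work gives $V_c\simeq0.52\,\bar V$ [11]. The condition $V_c>\mu$ is then the criterion $\bar V>1.92\,\mu$ of Ref. [4]. Our proofs do not use this value.

A cut is a Lipschitz function $0\le\theta\le1$, equal to 1 on the left terminal and 0 on the right one. The left population is $Q=\sum_i\theta(x_i)$. We prepare the Gibbs state of $H-\delta\,Q$ and remove the bias $\delta$ at $t=0$. In linear response, the number of particles transferred per unit bias is
$$q(t)=\sum_{a,b}k_{ab}|Q_{ab}|^2(1-\cos\omega_{ab}t),\qquad k_{ab}=\frac{p_b-p_a}{E_a-E_b},\tag{1}$$
with $\hbar\omega_{ab}=E_a-E_b$. We study the largest time-averaged conductance,
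$$G=\sup_{t>0}\frac{q(t)}{t}.$$
It controls the measured resistance $R$. If the imbalance falls to $1/e$ of its initial value in a time $RC$, with $C$ the static susceptibility of $Q$, then $R\ge(1-1/e)/G$ [12].

Our main result is the following. Let
$$\Delta=V_c-\mu,\qquad T_*=\max(T,\hbar\omega/\pi),$$
and fix any energy $K\ge\max(\mu,2T)$. *If $\Delta\ge2T_*$, there is a cut for which*
$$G\le 6N^2\,\frac{m\Delta|\Omega|}{\hbar^2}\,\frac{g\,v}{T\,T_*}\;e^{-\Delta/T_*},\qquad v^2=\Big(\frac{\hbar g}{mT_*}\Big)^2+\frac{4K(\Delta+K)}{mT_*}.\tag{2}$$
The interaction and the statistics enter only through $\mu$.

The exponent can be refined in the semiclassical limit. By this we mean $\hbar\to0$ at fixed $V$, $K$ and thermal time $t_T=\hbar\beta$, with $\mu$ converging and $\hbar\ln N\to0$. The interaction may vary arbitrarily along the limit. Let $d_E(x)$ be the least action $\int\sqrt{2m(V-E)_+}\,dl$ of a path from $x$ to the region $V\le E$, and define
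$$F(x)=\inf_{E\ge\mu}\big[t_T(E-\mu)+2d_E(x)\big].\tag{3}$$
*If $\mu<V_c$, then for every $\epsilon>0$ there is a fixed cut with*
$$\limsup\,\hbar\ln G\le-F_c+\epsilon,\qquad \frac{\Delta}{T_*}\le\frac{F_c}{\hbar}\le\frac{\Delta}{T}.\tag{4}$$
*Ideal gases in a symmetric double well attain the exponent $F_c$ for every $t_T$.*

There is also a converse. Suppose that the range of $U$ tends to zero, and that $T\ln(Z_N/Z_{N+1})$ has the same limit as $\mu$. *If $\mu>V_c$, then for every fixed twice continuously differentiable cut,*
$$\liminf\,\hbar\ln G\ge0.\tag{5}$$

We begin the proofs with the equilibrium density. For bosons, repulsive density matrices are known to be dominated by ideal ones at the same chemical potential [13]. That bound is infinite here, because $\mu$ generally lies above the one-body ground state. Instead we single out one particle and control the others by Schatten norms, $\|A\|_p=(\mathrm{Tr}|A|^p)^{1/p}$.

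Let $H'$ be the Hamiltonian of the remaining $N-1$ particles on their symmetric or antisymmetric space $\mathcal H'$. On $L^2(\Omega)\otimes\mathcal H'$ define
$$\tilde H=h+H'+W(x),\qquad W(x)=\sum_{j\ge2}U(x-x_j)\ge0.$$
The physical space is an invariant subspace on which $\tilde H=H$. Hence $H$ satisfies $e^{-sH}\le e^{-s\tilde H}$ when its exponential is extended by zero. We write $\langle x|$ for evaluation at $x_1=x$, with values in $\mathcal H'$.

Let $X_s$ be Brownian motion with generator $\hbar^2\nabla^2/2m$, killed at the walls. The Feynman–Kac formula for the first particle reads [14]
$$\langle x|e^{-s\tilde H}=\mathbb E_x\Big[e^{-\int_0^sV(X)}\;\mathcal U_s\,\langle X_s|\Big],$$
where $\mathcal U_s$ is the time-ordered exponential of $-H'-W(X)$. Since $W\ge0$, the min-max principle gives $\mathrm{Tr}\,e^{-\beta[H'+W(x)]}\le Z_{N-1}$ for every $x$. Hölder's inequality applied to the Trotter product then gives, for every path,
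$$\|\mathcal U_s\|_{\beta/s}\le Z_{N-1}^{s/\beta}=e^{s\mu}Z_N^{s/\beta},\qquad 0<s\le\beta.\tag{6}$$
No positivity of wave functions is used, so fermions are included.

For $0<s\le\beta/2$ we define
$$u(x,s)=\big\|\langle x|\rho^{s/\beta}\big\|_{\beta/s},\qquad\text{so that}\qquad u(x,\beta/2)^2=n(x)/N.$$
This function does not increase with $s$, by Hölder's inequality and $\|\rho^{s/\beta}\|_{\beta/s}=1$. Moreover,
$$u(x,s)^2\le Z_N^{-2s/\beta}\big\|\langle x|e^{-2s\tilde H}|x\rangle\big\|_{\beta/2s}\le e^{2s\mu}\langle x|e^{-2sh}|x\rangle,$$
where the second step applies Eq. (6) to closed paths. We obtain
$$n(x)\le N\,e^{r\mu}\langle x|e^{-rh}|x\rangle\qquad\text{for every }0<r\le\beta.\tag{7}$$
Since $V\ge0$, the one-body kernel is at most $m/2\pi\hbar^2r$. Taking $r=1/K$ gives
$$u(x,s)^2\le u_0^2\equiv\frac{e\,mK}{2\pi\hbar^2}\qquad\text{for }\frac1{2K}\le s\le\frac\beta2.\tag{8}$$
This range contains $s=\beta/4$.

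We now relate the conductance to the density. With the current $J=i[H,Q]/\hbar$, define
$$\Gamma=\|\rho^{1/2}J\rho^{1/2}\|_1,\qquad S=\sum_{a,b}k_{ab}(\hbar\omega_{ab})^2|Q_{ab}|^2=\frac{\hbar^2}{m}\int n|\nabla\theta|^2.$$
The last equality is the $f$-sum rule. The operator in $\Gamma$ is the symmetrized thermal flux of reaction rate theory, and its use is inspired by quantum transition state theory [15].

Write $k_{ab}=\beta\sqrt{p_ap_b}\,\sinh z/z$, with $z=\beta\hbar\omega_{ab}/2$. The product formula for $\sinh z$ gives $z/\sinh z\ge e^{-z^2/6}\ge1-z^2/6$. Therefore $k_{ab}\le\beta\sqrt{p_ap_b}+k_{ab}z^2/6$, and Eq. (1) yields
$$q(t)\le\beta\,\mathrm{Tr}\big[\rho^{1/2}(Q-Q(t))\rho^{1/2}Q\big]+\frac{\beta^2S}{12}\le\frac{\beta N\Gamma t}{2}+\frac{\beta^2S}{12}.$$
In the second step we integrated $J$ over time, and used $\mathrm{Tr}\,\rho J=0$ to replace the last $Q$ by $Q-N/2$, whose norm is at most $N/2$. Equation (1) also gives $q(t)\le St^2/2\hbar^2$. Using this for $t\le\hbar\beta$ and the previous bound for later times, we find
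$$G\le\frac\beta2\Big(N\Gamma+\frac S\hbar\Big).\tag{9}$$

To estimate $\Gamma$, set $\phi(x)=\langle x|\rho^{1/2}$, so that $\|\phi\|_2^2=n/N$. By permutation symmetry,
$$\rho^{1/2}J\rho^{1/2}=\frac{N\hbar}{2mi}\int\nabla\theta\cdot\big(\phi^\dagger\nabla\phi-\nabla\phi^\dagger\,\phi\big),\qquad\text{so}\qquad \Gamma\le\frac{N\hbar}{m}\int|\nabla\theta|\,\|\phi\|_2\|\nabla\phi\|_2.\tag{10}$$
We thus need a bound on the local kinetic energy. Let $\chi$ be a real Lipschitz function of $x_1$. Multiplying the eigenvalue equation by $\chi^2\Psi_a^*$, integrating by parts and dropping $V+W\ge0$ gives
$$\frac{\hbar^2}{2m}\|\nabla_1(\chi\Psi_a)\|^2\le\frac{\hbar^2}{2m}\big\||\nabla\chi|\Psi_a\big\|^2+\langle\chi\Psi_a|E_a-H'|\chi\Psi_a\rangle.$$
Expand the last term in eigenstates $b$ of $H'$, with energies $E'_b$ and Gibbs weights $p'_b$. For any $\Lambda\ge0$, the inequality $\ln z\le\Lambda+e^{-\Lambda}z$ implies
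$$E_a-E'_b=\mu+2T\ln\sqrt{p'_b/p_a}\le K\Big(1+\Lambda+e^{-\Lambda}\sqrt{p'_b/p_a}\Big).$$
When we average with the weights $p_a$, the last term produces
$$\sum_{a,b}\sqrt{p_ap'_b}\,|\langle x,b|\Psi_a\rangle|^2=\big\|\rho'^{1/4}\langle x|\rho^{1/4}\big\|_2^2\le u(x,\beta/4)^2\le u_0^2,$$
where $\rho'$ is the Gibbs state of $H'$. Hence
$$\frac{\hbar^2}{2m}\int\|\nabla(\chi\phi)\|_2^2\le\int\Big\{\Big[\frac{\hbar^2|\nabla\chi|^2}{2m}+K(1+\Lambda)\chi^2\Big]\frac nN+Ku_0^2e^{-\Lambda}\chi^2\Big\}.\tag{11}$$

Suppose now that $0\le\chi\le1$ vanishes outside a region $B$, and equals 1 wherever $\nabla\theta\ne0$. Suppose also that $|\nabla\theta|,|\nabla\chi|\le1/\ell$, that $n\le N\eta$ on $B$ for a constant $\eta$, and that $u_0^2e^{-\Lambda}\le\eta$. The right side of Eq. (11) is then at most $|B|\eta\,mv_\Lambda^2/2$, with
$$v_\Lambda^2=\Big(\frac{\hbar}{m\ell}\Big)^2+\frac{2K(2+\Lambda)}{m}.$$
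The Cauchy–Schwarz inequality in Eq. (10) gives $\Gamma\le N|B|\eta v_\Lambda/\ell$. The same quantity bounds $S/\hbar$, because $\hbar/m\ell\le v_\Lambda$. Equation (9) becomes
$$G\le\beta N^2\,\frac{v_\Lambda}{\ell}\,|B|\,\eta.\tag{12}$$
A region of low equilibrium density that separates the reservoirs thus limits the flow at all times.

Percolation provides such regions. Let $f$ be a Lipschitz function with $f_c\ge c$, and with $f\le c-w$ on the left terminal for some $w>0$. The components of $\{f<c\}$ that meet the left terminal do not meet the right one. We set
$$\theta=\min\{1,(c-f)/w\}$$
on these components and $\theta=0$ elsewhere, and take $\chi=\min\{1,[2-(c-f)/w]_+\}$. The conditions above then hold with
$$B=\{f>c-2w\},\qquad 1/\ell=\mathrm{Lip}(f)/w.\tag{13}$$

To prove Eq. (2), we take for $f$ the Moreau envelope [16] of the potential,
$$V_*(x)=\min_{y\in\Omega}\Big[V(y)+\tfrac12m\omega^2|y-x|^2\Big]\le V(x).$$
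It has Lipschitz constant at most $g$ [17]. It also has the same percolation level as $V$, which we show next.

By strict convexity the minimizer $y(x)$ is unique and continuous, and it satisfies $V(y(x))\le V_*(x)$. A path between the terminals on which $V_*<V_c$ would therefore be mapped to a path on which $V<V_c$. At each end $x$, convexity of the bracket gives $V\le V(x)\le\mu$ along the segment from $x$ to $y(x)$. Adding these two segments would join the terminals below the level $V_c$, which is impossible.

By definition, $V(y)\ge V_*(x)-m\omega^2|y-x|^2/2$ for all $y$. The Feynman–Kac formula therefore bounds the kernel in Eq. (7) by that of an inverted oscillator centered at $x$. For $\hbar\omega r<\pi$ this gives
$$n(x)\le N\,\frac{m\omega}{2\pi\hbar\sin(\hbar\omega r)}\,e^{-r[V_*(x)-\mu]}.\tag{14}$$
We choose $r=1/T_*-1/\Delta$. Since $\Delta\ge2T_*$, we have $1/\Delta\le r\le\beta$, and $\hbar\omega r$ lies between $\hbar\omega/\Delta$ and $\pi-\hbar\omega/\Delta$. Consequently $\sin(\hbar\omega r)\ge2\hbar\omega/\pi\Delta$. Applying Eq. (13) with $c=V_c$ and $w=1/r$, we may use
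$$\eta=\frac{m\Delta}{4\hbar^2}\,e^{3-\Delta/T_*},\qquad \ell=\frac{T_*}{g},\qquad\Lambda=\frac{\Delta+K}{T_*}\tag{15}$$
in Eq. (12). Here $\Lambda\ge2$, so $v_\Lambda\le v$. Since $e^3/4<6$, this proves Eq. (2).

The refined exponent follows by stopping the Brownian path when it enters a lake. This is a thermal many-body version of the tunneling estimates of Refs. [18]. Let $\tau_E$ be the first time at which $V(X)\le E$. Set $s_1=\beta/2-1/2K$ and $\tau=\min(\tau_\mu,s_1)$.

Applied to any fixed vector, $e^{-\int_0^sV}\mathcal U_s\langle X_s|e^{-(\beta/2-s)\tilde H}$ is a bounded martingale for $s\le s_1$. We stop it at $\tau$ and take Hilbert–Schmidt norms on the physical space. Hölder's inequality and Eqs. (6) and (8) give
$$u(x,\beta/2)\le\mathbb E_x\Big[e^{-\int_0^\tau(V-\mu)}u(X_\tau,\beta/2-\tau)\Big]\le u_0\,\mathbb E_x\Big[e^{-\int_0^\tau(V-\mu)}\Big].$$
Let $M$ be the larger of $\mu$ and the lowest value of $V$ on the stopped path. Either $M=\mu$ or $\tau=s_1$. In both cases, for every $E\ge M$, we have $\tau_E\le\tau$ and
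$$\int_0^\tau(V-\mu)\ge s_1(M-\mu)+\int_0^{\tau_E}(V-E).$$
We exponentiate, average over $E\ge M$ with the normalized weight $s_1e^{-s_1(E-M)}$, and take the expectation. This yields
$$\sqrt{\frac{n(x)}N}\le u_0\int_\mu^\infty s_1e^{-s_1(E-\mu)}A_E(x)\,dE,\qquad A_E(x)=\mathbb E_x\Big[e^{-\int_0^{\tau_E}(V-E)}\Big].\tag{16}$$
The function $A_E\le1$ is a one-body tunneling amplitude.

To estimate it, we work in fixed units and take $\epsilon>0$. The distance $d_{E+\epsilon}$ satisfies $|\nabla d_{E+\epsilon}|^2\le2m(V-E-\epsilon)_+$. Smoothing it on a small fixed scale gives a function $\varphi$ with
$$|\varphi-d_{E+\epsilon}|\le\epsilon,\qquad \frac{|\nabla\varphi|^2}{2m}\le(V-E-\epsilon)_++\frac\epsilon2,$$
and with $\nabla^2\varphi$ bounded uniformly in $E$. For small $\hbar$, in the region $V>E+\epsilon$,
$$(h-E)e^{-\varphi/\hbar}=\Big(V-E-\frac{|\nabla\varphi|^2}{2m}+\frac{\hbar\nabla^2\varphi}{2m}\Big)e^{-\varphi/\hbar}\ge0.$$
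Stopping the corresponding supermartingale at $\tau_{E+\epsilon}\le\tau_E$, where $\varphi\le\epsilon$, gives $A_E\le e^{-(d_{E+\epsilon}-2\epsilon)/\hbar}$.

We insert this in Eq. (16), using $\hbar s_1\to t_T/2$. The range $E\le\max V$ contributes its largest integrand up to a power of $\hbar$. The remainder is at most $e^{-s_1(\max V-\mu)}$. Uniformly in $x$, we obtain
$$n(x)\le Nu_0^2\,e^{-[F(x)-O(\epsilon)]/\hbar}.$$
The function $F$ is Lipschitz and vanishes on the terminals. Equations (12) and (13), with $f=F$, $c=F_c$ and $w=\epsilon$, then give the first part of Eq. (4) after renaming $\epsilon$. The cut can be smoothed at the price of a slightly wider $B$.

For the second part, choosing $E=\max(V,\mu)$ in Eq. (3) gives $F\le t_T(V-\mu)_+$, and so $F_c\le t_T\Delta$. In the other direction, integrating under the inverted parabola used for Eq. (14) gives $2d_E\ge\pi(V_*-E)_+/\omega$. Hence $F\ge\min(t_T,\pi/\omega)(V_*-\mu)$, and $F_c\ge\hbar\Delta/T_*$. In particular, for $T\ge\hbar\omega/\pi$ the two bounds coincide, and the exponent is exactly $(V_c-\mu)/T$.

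We now compare with ideal gases, to show that $F_c$ cannot be replaced by a larger exponent. Let $V$ be a smooth symmetric double well depending only on the transport coordinate $y$. Its single barrier is at $y=0$, and the terminals lie at the two minima. Let $\theta(y)$ be any fixed nonincreasing cut.

Near each energy $\mu<E<V_c$, the lowest transverse mode has a doublet with splitting $\Delta_E=e^{-[2d_E(0)+o(1)]/\hbar}$. Its members $i$ (upper) and $j$ are combinations of states localized in the two wells [19], so $|\theta_{ij}|$ stays bounded away from zero. All terms in Eq. (1) are nonnegative, and $k_{ab}\ge\beta\min(p_a,p_b)$. Keeping only this doublet gives
$$q(t)\ge\beta\,\langle\hat n_i(1\pm\hat n_j)\rangle\,|\theta_{ij}|^2\,[1-\cos(\Delta_Et/\hbar)],$$
with the upper sign for bosons. The occupation factor is at least $e^{-\beta(\varepsilon_i-\mu)}/2$, where $\varepsilon_i$ is the energy of level $i$ [20]. Taking $t=\pi\hbar/\Delta_E$ and optimizing over $E$ yields
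$$\liminf\,\hbar\ln G\ge-F(0)\ge-F_c,$$
because every path between the terminals crosses $y=0$.

Fermions realize this example at every $\mu$ between the minimum and the barrier top, and bosons realize it at $\mu=\min V$. For a parabolic barrier, $F(0)=\min(t_T,\pi/\omega)\Delta$, so the constant $\pi$ in $T_*$ is also optimal. The crossover temperature is twice the usual one for incoherent decay [21], because resonant transfer is linear in the tunneling amplitude.

We turn to the converse, Eq. (5). If $\mu>V_c$, a polygonal path in $\{V<\mu\}$ joins the terminals, and $\theta$ must vary along it. There is thus a fixed disc $D$ on which $|\nabla\theta|\ge c>0$ and $V\le\mu-2\epsilon$, for some $\epsilon>0$. We show that this disc cannot be empty.

Let $H^\circ$ and $Z^\circ$ describe $N$ particles excluded from the concentric disc of half the radius. We add one particle in the lowest mode of the concentric disc of a quarter of the radius. For small $\hbar$ it does not interact with the others, and it costs at most $\mu-2\epsilon+O(\hbar^2)$. The variational principle for $Z_{N+1}$ then gives $Z^\circ/Z_N\le e^{-\beta\epsilon}\to0$.

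Next take a smooth function $0\le\zeta\le1$ that vanishes on the excluded disc and equals 1 outside $D$, and set $\Xi=\prod_i\zeta(x_i)$. We use
$$Z^\circ\ge\sum_a\langle\Xi\Psi_a|e^{-\beta H^\circ}|\Xi\Psi_a\rangle,\qquad e^{-\beta H^\circ}\ge e^{-\beta E_a}[1-\beta(H^\circ-E_a)].$$
The same integration by parts as before gives
$$\frac{Z^\circ}{Z_N}\ge\langle\Xi^2\rangle-\frac{\beta\hbar^2}{2m}\sum_i\langle|\nabla_i\Xi|^2\rangle\ge1-\Big(1+\frac{\beta\hbar^2}{2m}\max|\nabla\zeta|^2\Big)\int_Dn.$$
Since $\beta\hbar^2\to0$, eventually $\int_Dn\ge1/2$. Hence $S\ge c^2\hbar^2/2m$.

Finally, $1-\cos z\ge z^2/2-|z|^3/6$ and $|p_a-p_b|\le p_a+p_b$ in Eq. (1) give
$$q(t)\ge\frac{St^2}{2\hbar^2}-\frac{\langle J^2\rangle t^3}{3\hbar},\qquad\text{so that}\qquad G\ge\frac{3S^2}{16\hbar^3\langle J^2\rangle}.$$
Equation (11), with $\chi=1$ and $\Lambda=\ln(u_0^2|\Omega|)$, bounds the kinetic energy per particle by $K(2+\Lambda)$. For a fixed smooth cut this implies $\langle J^2\rangle=O(N^2|\ln\hbar|)$, which proves Eq. (5).

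The blockade persists beyond linear response. Let $\rho_\delta$ be the Gibbs state of $H+\delta\,(N-Q)$, for any $\delta>0$. Let $\mu$ now be an upper bound on its chemical potential, which is that of the fuller reservoir, and assume again $V_c-\mu\ge2T_*$. The added potential is nonnegative, so Eqs. (14) and (15) apply to $\rho_\delta$.

We follow the Mandelstam–Tamm argument [22]. We have $[H,\rho_\delta]=\delta\,[Q,\rho_\delta]$. The inequality $4(\sqrt p-\sqrt{p'})^2\le(p-p')\ln(p/p')$ gives
$$\|[Q,\rho_\delta]\|_1\le2\|[Q,\rho_\delta^{1/2}]\|_2\le\sqrt{\beta S},$$
with $S$ evaluated in $\rho_\delta$. Under evolution with $H$, therefore,
$$\|\rho_\delta(t)-\rho_\delta\|_1\le\frac{\delta\,t}{\ell}\sqrt{\frac{\beta N|\Omega|\,\eta}{m}}.\tag{17}$$
The entire many-body state, including a macroscopic imbalance, stays frozen for a time $e^{\Delta/2T_*}$ up to algebraic factors. This exponent is half the one obtained in linear response.

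Our results establish the insulating side of the percolation criterion of Ref. [4] without assuming weak interactions, condensation or a local density approximation. They also supply a minimum activation energy, $V_c-\mu$, for conduction of the kind found numerically in Ref. [7].

Two limitations remain. First, Eq. (5) concerns the largest current across a cut, which may be transient. It does not imply superfluidity or a DC current above threshold, and it is compatible with the earlier loss of superfluidity seen in Ref. [7]. Second, the prefactor in Eq. (2) is crude. The bound is not numerically restrictive for the $10^5$ molecules of Ref. [4], where the disorder strength is comparable to the correlation energy. We have also treated the molecules as structureless bosons. Extending Eq. (6) from single particles to pairs would address attractive Fermi gases, in which the disorder can break the carriers themselves.

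---

[1] B. I. Shklovskii and A. L. Efros, *Electronic Properties of Doped Semiconductors* (Springer, 1984).

[2] V. Ambegaokar, B. I. Halperin, and J. S. Langer, Phys. Rev. B **4**, 2612 (1971).

[3] J.-P. Brantut *et al.*, Science **337**, 1069 (2012).

[4] S. Krinner, D. Stadler, J. Meineke, J.-P. Brantut, and T. Esslinger, Phys. Rev. Lett. **110**, 100601 (2013), arXiv:1211.7272.

[5] G. E. Astrakharchik, K. V. Krutitsky, and P. Navez, arXiv:1211.7031; J. Saliba, P. Lugan, and V. Savona, arXiv:1408.5022.

[6] K. T. Geier *et al.*, arXiv:2407.17558; C. A. Müller, arXiv:2602.21380.

[7] G. Carleo, G. Boéris, M. Holzmann, and L. Sanchez-Palencia, Phys. Rev. Lett. **111**, 050406 (2013).

[8] A. J. Leggett, Phys. Rev. Lett. **25**, 1543 (1970); A. Paramekanti, N. Trivedi, and M. Randeria, Phys. Rev. B **57**, 11639 (1998); D. Pérez-Cruz, G. E. Astrakharchik, and P. Massignan, arXiv:2403.08416.

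[9] T. Rakovszky, B. Placke, N. P. Breuckmann, and V. Khemani, arXiv:2412.09598; C. Yin and A. Lucas, arXiv:2603.13212.

[10] Since Eq. (2) is uniform in $U$, it extends to hard cores by a monotone limit. For $\nu$ spin states and a spin-independent interaction, one includes the spin of the first particle in $\mathcal H'$. This replaces $\mu$ by $\mu+T\ln\nu$ in the upper bounds.

[11] A. Weinrib, Phys. Rev. B **26**, 1352 (1982); L. Pezzé *et al.*, New J. Phys. **13**, 095015 (2011).

[12] An experiment may count particles with a different cut, giving $Q'$ and $q'$. Equation (1) is a nonnegative quadratic form in $Q$, so $\sqrt{q'}\le\sqrt q+\sqrt{2C_f}$, where $C_f$ is the static susceptibility of $Q'-Q$. If the cuts differ only inside the film, this time-independent correction describes a rearrangement of the particles in the film.

[13] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Theorem 6.3.17; M. Lewin, P. T. Nam, and N. Rougerie, arXiv:1703.09422, Proposition 4.1.

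[14] For the Feynman–Kac formula, the oscillator kernel and Hölder's inequality for Schatten norms, see B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979) and *Trace Ideals and Their Applications* (AMS, 2005).

[15] F. J. McLafferty and P. Pechukas, Chem. Phys. Lett. **27**, 511 (1974); W. H. Miller, J. Chem. Phys. **61**, 1823 (1974); W. H. Miller, S. D. Schwartz, and J. W. Tromp, J. Chem. Phys. **79**, 4889 (1983).

[16] J.-J. Moreau, Bull. Soc. Math. France **93**, 273 (1965).

[17] Given $x,x'\in\Omega$, let $y'$ be the projection of $y(x)+x'-x$ onto $\Omega$. Projection onto a convex set does not increase distances, so $|y'-x'|\le|y(x)-x|$ and $|y'-y(x)|\le|x'-x|$. Using $y'$ as a trial point gives $V_*(x')\le V_*(x)+g|x'-x|$.

[18] M. Hoffmann-Ostenhof and T. Hoffmann-Ostenhof, Phys. Rev. A **16**, 1782 (1977); R. Carmona and B. Simon, Commun. Math. Phys. **80**, 59 (1981); S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

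[19] L. D. Landau and E. M. Lifshitz, *Quantum Mechanics*, §50; C. Gérard and A. Grigis, J. Differential Equations **72**, 149 (1988).

[20] For bosons, the probability that level $i$ is occupied is exactly $e^{-\beta(\varepsilon_i-\mu)}$. For fermions, $\langle\hat n_i(1-\hat n_j)\rangle$ equals this factor times the probability that both levels are empty in the $(N-1)$-particle gas. In that gas a level of energy $\varepsilon$ is occupied with probability at most $e^{-\beta\varepsilon}Z_{N-2}/Z_{N-1}$. Newton's inequality $Z_{N-2}Z_N\le Z_{N-1}^2$ bounds this by $e^{-\beta(\varepsilon-\mu)}$, which tends to zero for both levels.

[21] I. Affleck, Phys. Rev. Lett. **46**, 388 (1981).

[22] L. Mandelstam and I. Tamm, J. Phys. (USSR) **9**, 249 (1945).
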